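# Large deviations on nonsteep towers from the weak law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chung's large deviation theorem for nonsteep towers, including the variational formula for the rate function. Both bounds come from one construction, the independent concatenation of loops at the base of the tower. The proof uses no ergodic theorem, Shannon–McMillan–Breiman theorem, ergodic decomposition or variational principle. In a separate section we determine exactly which towers satisfy the conclusion.

## 1. Introduction

### Setting

We use the setting of Chung [2]. Let $(X,\mathcal B,m)$ be a finite measure space, normalized so that $m(X)=1$. Let $X=X_0\supset X_1\supset\cdots$ be sets of positive measure, and let $\mathcal I_k$ be a finite partition of $X_k$ into sets of positive measure. Assume that $X_{k+1}$ is a union of members of $\mathcal I_k$, and that each member of $\mathcal I_{k+1}$ lies in a member of $\mathcal I_k$.

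The *tower* is $Z=\bigsqcup_{k\ge0}X_k\times\{k\}$, with its partition $\mathcal A$ into the *atoms* $J\times\{k\}$, $J\in\mathcal I_k$. For each $J\in\mathcal I_k$ disjoint from $X_{k+1}$ we are given a *branch*, that is, a bi-nonsingular bijection $g_J:J\to X$. The tower map is
$$
T(x,k)=\begin{cases}(x,k+1)&\text{if }x\in X_{k+1},\\ (g_J(x),0)&\text{if }x\in J\in\mathcal I_k,\ J\cap X_{k+1}=\emptyset.\end{cases}
$$
We identify $X$ with $X\times\{0\}$ and extend $m$ to $Z$ level by level. The nonempty members of $\mathcal A_n=\bigvee_{i<n}T^{-i}\mathcal A$ are the *$n$-cylinders*, and $S_nf=\sum_{i<n}f\circ T^i$. The hypotheses are as follows.

**(A) Admissibility.** For every sequence $J_0,J_1,\dots$ of domains of branches, exactly one point of $X$ makes its successive visits to $X$ in $J_0,J_1,\dots$.

**(D) Bounded distortion.** There are a real-valued version $\phi$ of $\log\operatorname{Jac}T$ and a constant $D\ge1$ such that $|S_n\phi(z)-S_n\phi(w)|\le\log D$ whenever $z,w$ lie in the same $n$-cylinder.

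**(N) Nonsteepness.** There are positive integers $l_k=o(k)$ and numbers $\gamma_k\in(0,1)$ with $\log\gamma_k=o(k)$ such that
$$m(J\setminus X_{k+l_k})\ge\gamma_k\,m(J)\qquad(k\ge0,\ J\in\mathcal I_k).$$
Taking running maxima and minima, we may assume that $l_k$ is nondecreasing and $\gamma_k$ is nonincreasing.

As in [2, §2], the coding in (A), restricted to finitely many branches, is understood as a measurable isomorphism with a full shift. This is automatic when $X$ is a standard Borel space.

Let $Z_K$ be the union of the levels $k<K$. Let $\mathcal M$ be the set of $T$-invariant probability measures $\nu$ with $\nu(Z_K)=1$ for some $K$. By (D), $\phi$ is bounded on each $Z_K$, so
$$F(\nu)=h_\nu(T)-\int\phi\,d\nu$$
is well defined on $\mathcal M$.

An *observable* is a bounded map $\psi:Z\to\mathbb R^d$ with $\operatorname{var}_n\psi\to0$, where $\operatorname{var}_n\psi$ is the supremum of its oscillations on $n$-cylinders. We write $\|\psi\|=\sup|\psi|$. An expression $m\{\cdots\}$ always denotes the measure of a set of points of the base $X$.

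**Theorem 1.** *Assume (A), (D) and (N). For an observable $\psi$, put*
$$
q(t)=\lim_{\varepsilon\downarrow0}\ \sup\Big\{F(\nu):\ \nu\in\mathcal M,\ \Big|\int\psi\,d\nu-t\Big|<\varepsilon\Big\},
$$
*with $\sup\emptyset=-\infty$. Then $q:\mathbb R^d\to[-\infty,0]$ is upper semicontinuous and concave. For every open set $G$ and every nonempty closed set $C$,*
$$
\liminf_{n\to\infty}\frac1n\log m\{S_n\psi/n\in G\}\ge\sup_G q,
\qquad
\limsup_{n\to\infty}\frac1n\log m\{S_n\psi/n\in C\}\le\max_C q.
$$

Chung's main theorem [2, Theorem 1] is the case $d=1$, $G=(a,\infty)$, $C=[a,\infty)$. His distortion condition also contains a continuity assumption on the Jacobian, which we do not use.

### Previous work

The theorem is due to Chung [2]; see also his later journal article [3]. I know of no simpler proof than his, and the comparison below is with the text of [2].

Related results have different hypotheses.

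- Melbourne–Nicol [7] and Rey-Bellet–Young [9] obtain a rate function near the mean for Hölder observables on towers with exponential tails.
- Takahasi [10, 11] treats countable Markov shifts, assuming either a Gibbs state or a locally Hölder induced potential.
- Iommi–Jordan–Velozo [6] treat suspension flows over countable Markov shifts. They assume summable variations and an equilibrium state, and their main theorem concerns orbit segments that begin and end in a fixed finite set of states. Their approximation of invariant measures, like Chung's lower bound, glues typical words of ergodic components.
- Subadditive arguments give large deviation principles for decoupled measures on finite alphabets [4] and for renewal models [12].

### What is new

The main contribution is the proof in §§2–3. It differs from Chung's as follows.

| Step | Proof in [2] | Proof here |
|---|---|---|
| Lower bound, ergodic $\nu$ | Birkhoff and Shannon–McMillan–Breiman theorems, then selection and counting of cylinders | Weak law for bounded i.i.d. variables |
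| Lower bound, general $\nu$ | Approximation by finite mixtures of ergodic measures, then a gluing construction | Not a separate case |
| Upper bound | Closing of orbits, then a variational lemma proved with weak* limits of weighted empirical measures | Closing of orbits, then an explicit Bernoulli measure |

Vector observables and general open and closed sets require almost no extra work. Section 4, which is not needed for Theorem 1, replaces (N) by a necessary and sufficient condition. To my knowledge that characterization is also new.

The closing estimate (7) below is Chung's, and we reprove it. Replacing a process by independent copies of a long block is a classical device; see [5] and [1, Appendix B.2]. So is Cramér's change of measure. The point here is that, when the blocks are cut at returns to the base, these devices replace all the ergodic theory in the original proof.

## 2. Loops

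Write $H$ for Shannon entropy. Besides its concavity and subadditivity, we use two textbook results. One is the weak law of large numbers for bounded i.i.d. variables. The other is the Kolmogorov–Sinai formula for a finite generator. By (A), it applies to every $\nu\in\mathcal M$ and reads
$$
h_\nu(T)=\lim_n\frac1nH_\nu(\mathcal A_n)=\inf_n\frac1nH_\nu(\mathcal A_n).\tag{1}
$$

The map $T$ sends each atom bijectively onto a union of atoms. Hence $T^n$ is injective on each $n$-cylinder and sends each $(n+1)$-cylinder onto an atom. For a measurable subset $A$ of an $n$-cylinder we have $m(T^nA)=\int_Ae^{S_n\phi}\,dm$. If $m(A)>0$ and $A'\subset A$ is measurable, (D) therefore gives
$$
D^{-1}\,\frac{m(T^nA')}{m(T^nA)}\le\frac{m(A')}{m(A)}\le D\,\frac{m(T^nA')}{m(T^nA)}.\tag{2}
$$

A *loop of length $r$* is an $r$-cylinder $W\subset X$ with $T^rW=X$; we write $|W|=r$. An $r$-cylinder in $X$ is a loop as soon as one of its points is in $X$ at time $r$. There are finitely many loops of each length. The concatenation $WW'=W\cap T^{-|W|}W'$ of two loops is a loop of length $|W|+|W'|$. From $\int_We^{S_{|W|}\phi}\,dm=1$, (D) and (2), we get
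$$
\big|\log m(W)+S_{|W|}\phi\big|\le\log D\ \text{ on }W,
\qquad
m(W_1\cdots W_j)\ge\prod_{i=1}^j\frac{m(W_i)}D.\tag{3}
$$

Finally, the oscillation of $S_n\psi$ on an $n$-cylinder is at most $V_n:=\sum_{i=1}^n\operatorname{var}_i\psi=o(n)$.

## 3. Proof of Theorem 1

### 3.1. The lower bound

Let $\nu\in\mathcal M$, not necessarily ergodic, and let $\delta>0$. We show that
$$
\liminf_{N\to\infty}\frac1N\log m\Big\{\Big|\frac{S_N\psi}N-\int\psi\,d\nu\Big|<4\delta\Big\}\ge F(\nu)-\delta.\tag{4}
$$
This bounds the lower limit for $G$ from below by $F(\nu)$ whenever $\int\psi\,d\nu\in G$. Since $G$ is open, that lower limit is then at least $\sup_Gq$.

Subtracting a constant from $\psi$, assume that $\int\psi\,d\nu=0$. Choose $K$ with $\nu(Z_K)=1$. Then $\nu$-almost every orbit stays in $Z_K$, so it visits $X$ at least once in any $K$ consecutive times.

*A random loop.* Fix $n$. For such a point $z=(x,k)=T^kx$, let $W(z)$ be the shortest loop of length at least $n+K$ that contains $x$. Its length is less than $n+2K$. Thus $W(\cdot)$ takes finitely many values, and by minimality distinct values are disjoint. Let $p$ be its law under $\nu$.

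The itinerary of $W(z)$ consists of the first $n$ atoms visited by $z$, starting in position $k$, and fewer than $2K$ other atoms, all in $Z_K$. In particular, the pair $(k,W(z))$ determines the $n$-cylinder of $z$. Using (1) and (3), we obtain, with $c$ independent of $n$,
$$
H(p)\ge H_\nu(\mathcal A_n)-\log K\ge nh_\nu(T)-\log K,
\qquad
\log m(W(z))\ge-S_n\phi(z)-c.
$$
The same description of the itinerary gives
$$
\big|S_{|W(z)|}\psi(y)-S_n\psi(z)\big|\le V_n+2K\|\psi\|\qquad(y\in W(z)).\tag{5}
$$
Put
$$\xi(z)=\log\frac{m(W(z))}{D\,p(W(z))}.$$
Then $\int\xi\,d\nu\ge nF(\nu)-c-\log(DK)$. Now fix $n$ so large that $\int\xi\,d\nu>n(F(\nu)-\delta)$ and $V_n+2K\|\psi\|\le n\delta$.

*Independent concatenation.* Let $j=\lceil N/n\rceil$, and draw $z_1,\dots,z_j$ independently with law $\nu$. For large $N$, the weak law shows that with probability at least $1/2$,
$$
\sum_{i=1}^j\xi(z_i)\ge jn(F(\nu)-\delta)
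\quad\text{and}\quad
\Big|\sum_{i=1}^jS_n\psi(z_i)\Big|\le jn\delta.\tag{6}
$$
Call $U=W_1\cdots W_j$ *good* if $W_i=W(z_i)$ for some sample satisfying (6). By (3), a good loop satisfies
$$m(U)\ge e^{jn(F(\nu)-\delta)}\,p(W_1)\cdots p(W_j).$$
Distinct tuples $(W_1,\dots,W_j)$ give disjoint loops. So the union of the good loops has measure at least $\frac12e^{jn(F(\nu)-\delta)}$.

On a good loop $U$, (5) and (6) give $|S_{|U|}\psi|\le2jn\delta$. Also $0\le|U|-N\le n+2Kj$. Hence on $U$, for large $N$,
$$|S_N\psi|\le3jn\delta+n\|\psi\|<4\delta N.$$
Since $jn/N\to1$, this proves (4).

### 3.2. The upper bound

Put $P_n=m\{S_n\psi/n\in C\}$. We may assume that $\limsup\frac1n\log P_n>-\infty$, and we restrict $n$ to a subsequence that realizes this upper limit.

The range of $S_n\psi$ is covered by $O(n^d)$ cubes of diameter $1$. So there is $t_n\in C$ with $|t_n|\le\|\psi\|$ and
$$m\{|S_n\psi-nt_n|\le1\}\ge e^{-o(n)}P_n.$$
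Let $E\subset X$ be the union of the $(n+1)$-cylinders that meet this set. Passing to a further subsequence, assume that $t_n\to t\in C$.

*Closing.* For each of these cylinders $A$, the image $T^nA$ is an atom $J\times\{k\}$ with $k\le n$. By (N), a proportion at least $\gamma_n$ of this atom reaches $X$ after between $1$ and $l_n$ steps. Applying (2) and summing over $A$, we get
$$
m\Big(E\cap\bigcup_{n<r\le n+l_n}T^{-r}X\Big)\ge\frac{\gamma_n}D\,m(E).\tag{7}
$$
Thus for some $r\in(n,n+l_n]$,
$$M:=m(E\cap T^{-r}X)\ge\frac{\gamma_n}{Dl_n}\,m(E)\ge e^{-o(n)}P_n.$$
The set $E\cap T^{-r}X$ is a finite union of loops $W$ of length $r$. On this set,
$$|S_r\psi-rt_n|\le1+V_n+2l_n\|\psi\|=o(n).\tag{8}$$

*Independent concatenation.* Give these loops the probabilities $p(W)=m(W)/M$. By (A), an infinite i.i.d. sequence of them codes a random point of $X$. Its law $\mu$ is $T^r$-invariant, so
$$\nu_n=\frac1r\sum_{i=0}^{r-1}\mu\circ T^{-i}$$
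belongs to $\mathcal M$. By (8), $\int\psi\,d\nu_n=\frac1r\int S_r\psi\,d\mu\to t$.

For $0\le i<r$, the partition $T^{-i}\mathcal A_{jr}$ determines the second through $j$th loops of the sequence. Concavity of $H$ gives $H_{\nu_n}(\mathcal A_{jr})\ge(j-1)H(p)$, so $r\,h_{\nu_n}(T)\ge H(p)$ by (1). Using (3),
$$
rF(\nu_n)\ \ge\ H(p)-\int S_r\phi\,d\mu\ \ge\ \sum_Wp(W)\log\frac{m(W)}{D\,p(W)}\ =\ \log\frac MD .
$$
Since $M/D\le1$ and $r\ge n$, it follows that $F(\nu_n)\ge\frac1n\log P_n-o(1)$. By the definition of $q$,
$$\limsup_{n\to\infty}\frac1n\log P_n\le q(t)\le\sup_Cq.$$

### 3.3. Properties of the rate function

By (4), $F\le0$ on $\mathcal M$, so $q\le0$. Each set $\{q<c\}$ is open by the definition of $q$, so $q$ is upper semicontinuous.

The set $\mathcal M$ is convex, the map $\nu\mapsto\int\psi\,d\nu$ is affine, and $F$ is concave by (1). Hence, for each $\varepsilon$, the supremum in the definition of $q$ is concave in $t$. Its limit $q$ is therefore concave.

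Finally, $q(t)=-\infty$ for $|t|>\|\psi\|$, so $q$ attains its supremum on every nonempty closed set. This completes the proof of Theorem 1. ∎

## 4. Complement: the exact condition on the tower

Chung [2, §3] gives a tower on which the conclusion fails. He also remarks, without proof, that superexponential decay of $m(X_k)$ can replace (N) in his examples. We now give the exact condition.

Let $R:X\to\mathbb N\cup\{\infty\}$ be the return time, so that $X_k=\{R>k\}$. Call $J\in\mathcal I_k$ *$\varepsilon$-steep* if
$$m(J\cap\{R\le k+\varepsilon k\})<e^{-\varepsilon k}m(J).$$
Let $B_k^\varepsilon$ be the union of the $\varepsilon$-steep members of $\mathcal I_k$. Under (N), this set is empty for large $k$.

**Theorem 2.** *Assume (A) and (D). The following are equivalent.*

1. *For every $\varepsilon>0$, $\frac1k\log m(B_k^\varepsilon)\to-\infty$.*
2. *The conclusion of Theorem 1 holds for every observable.*
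3. *For every $\psi:Z\to\{-1,0,1\}$ that is constant on atoms, some function $q:\mathbb R\to[-\infty,0]$ satisfies the two bounds of Theorem 1 for all half-lines $G=(b,\infty)$ and $C=[b,\infty)$.*

*Proof.* Clearly 2 implies 3.

**1 implies 2.** Condition (N) was used only to obtain (7), and only for sets with $m(E)\ge e^{-Ln}$, where $L$ is a fixed constant. Fix $\varepsilon\in(0,1)$ and put $n'=n+\lceil\varepsilon n\rceil\le2n$. Split $E$ into $(n'+1)$-cylinders $A$, and write $T^{n'}A=J\times\{k\}$. There are three cases.

- If $k<\varepsilon n$, all of $A$ is in $X$ at time $n'-k\in(n,n']$.
- If $k\ge\varepsilon n$ and $J$ is not $\varepsilon$-steep, then by (2) a proportion at least $e^{-2\varepsilon n}/D$ of $A$ visits $X$ during $(n',n'+2\varepsilon n]$.
- The other cylinders lie in the sets $X\cap T^{-(n'-k)}B_k^\varepsilon$ with $\varepsilon n\le k\le n'$. Applying (2) to loops shows that their total measure is at most $D\sum_{\varepsilon n\le k\le n'}m(B_k^\varepsilon)$. By condition 1, this is at most $m(E)/2$ for large $n$.

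So for $n\ge n_0(\varepsilon,L)$, (7) holds with $l_n=\lceil4\varepsilon n\rceil$ and $\gamma_n=\frac12e^{-2\varepsilon n}$. Letting $\varepsilon$ tend to $0$ slowly enough with $n$, we get $l_n=o(n)$ and $\log\gamma_n=o(n)$. The rest of §3 is unchanged.

**3 implies 1.** We adapt the observable in an example of Bradley, Orey–Pelikan and Bryc–Smoleński, described in [8].

Suppose that condition 1 fails for some $\varepsilon$. Then there are $k_i\uparrow\infty$ and $\beta\in[0,\infty)$ such that $B_i=B_{k_i}^\varepsilon$ has measure $e^{-(\beta+o(1))k_i}$. Put
$$s_i=\lfloor\varepsilon k_i/2\rfloor,\qquad a=\frac{\varepsilon}{2+\varepsilon},\qquad\theta=1+\frac{2\beta}\varepsilon.$$
Then $e^{\theta s_i-\varepsilon k_i}m(B_i)=e^{-(\varepsilon/2+o(1))k_i}$. After thinning the sequence, we may assume that $k_{i+1}>k_i+2s_i$, that $k_{i+1}/k_i\to\infty$, and that
$$\eta:=\sum_ie^{\theta s_i-\varepsilon k_i}m(B_i)<a/D.$$
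For $(x,k)\in Z$ with $x\in B_i$, set $\psi(x,k)=1$ if $k_i\le k<k_i+s_i$, and $\psi(x,k)=-1$ if $k_i+s_i\le k<k_i+2s_i$. Set $\psi=0$ elsewhere. This function is constant on atoms.

First take $n=k_i+s_i$. On $B_i\cap\{R>k_i+2s_i\}$ we have $S_n\psi=s_i=(a+o(1))n$. By steepness, this set has measure at least $(1-e^{-\varepsilon k_i})m(B_i)$. Hence for every $b<a$,
$$
\limsup_n\frac1n\log m\{S_n\psi\ge nb\}\ge-\frac{2\beta}{2+\varepsilon}=a-\theta a.\tag{9}
$$

Next define $Y=S_R\psi$ on $\{R<\infty\}$ and $Y=0$ on the rest of $X$. On $B_i\cap\{R\le k_i+2s_i\}$ we have $0\le Y\le s_i$, and $Y$ vanishes off these sets. By steepness, $\int(e^{\theta Y}-1)\,dm\le\eta$.

Let $Y_j$ be the value of $Y$ at the $j$th visit to $X$, counting time $0$ as the first, and let $Y_j=0$ if there is no such visit. For $j\ge2$, the points having a $j$th visit are partitioned into loops ending at that visit. On each of these loops $Y_1,\dots,Y_{j-1}$ are constant, and by (2) the average of $e^{\theta Y_j}$ is at most $1+D\eta$. By induction,
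$$\int_Xe^{\theta(Y_1+\dots+Y_n)}\,dm\le(1+D\eta)^n\le e^{D\eta n}.$$
Now take $n=k_{i+1}$. An excursion from $X$ that is unfinished at time $n$ contributes at most $s_i=o(n)$ to $S_n\psi$. So $S_n\psi\le Y_1+\dots+Y_n+s_i$, and Markov's inequality gives, for every $b'$,
$$
\liminf_n\frac1n\log m\{S_n\psi>nb'\}\le D\eta-\theta b'.\tag{10}
$$

If $q$ were as in condition 3, then (9) and (10) would give, for $b'<b<a$,
$$a-\theta a\le\sup_{t\ge b}q(t)\le\sup_{t>b'}q(t)\le D\eta-\theta b'.$$
Letting $b'\uparrow a$ yields $a\le D\eta$, a contradiction. ∎
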